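\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\tikzstyle{punkt}=[circle,fill=black,minimum size=1.5mm,inner sep=0pt,draw]
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\chara}{char}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{Binomial edge ideals of regularity~$4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, by an explicit list of forbidden induced subgraphs, the graphs $G$ whose binomial edge ideal $J_G$ has regularity~$4$. The list is the same over every field. No larger value admits a field-independent characterization: for each $t\geq 5$, the class of graphs with $\reg (J_G)=t$ depends on the characteristic. Both results follow from a formula for $\reg (J_G)$ in terms of the vertex sets which connect prescribed groups of vertices. With this formula we also extend the regularity formula for joins to arbitrary substitutions of graphs, and we prove LaClair's conjecture that regularity is subadditive on binomial edge ideals.
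\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $\KK$ be a field and let $G$ be a finite simple graph with vertex set $V=[n]$. The \emph{binomial edge ideal} of $G$ is the ideal
\[
J_G=(x_iy_j-x_jy_i~:~\{i,j\}\in E(G))
\]
of $S=\KK[x_1,\ldots,x_n,y_1,\ldots,y_n]$. These ideals go back to Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and to Ohtani \cite{O}.

Much is known about their Castelnuovo--Mumford regularity; see the survey \cite{JK}. General bounds were proved in \cite{MM,KS,RSK,L2}, and there are combinatorial descriptions for special classes, such as closed graphs \cite{EZ} and block graphs \cite{L1}. For an arbitrary graph, \`Alvarez Montaner \cite{A} expressed the local cohomology of $S/J_G$, and hence its regularity, through the homology of intervals in a poset built from the minimal primes of $J_G$.

The graphs with a given regularity have been determined for two values. Apart from isolated vertices, $\reg (J_G)=2$ exactly for complete graphs \cite{SK1}. Saeedi Madani and Kiani \cite{SK2} proved that
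\begin{equation}\label{joinformula}
\reg (J_{G_1*G_2})=\max\{\reg (J_{G_1}),\reg (J_{G_2}),3\}
\end{equation}
for the join of two graphs which are not both complete, and they deduced a recursive description of the graphs with $\reg (J_G)=3$. This description was recently carried over to generalized binomial edge ideals in \cite{KSZ}. To our knowledge, no characterization was known for any larger value. Here we give one for the value~$4$, and we show that for every value beyond~$4$ the answer depends on the field.

The paper is arranged as follows. In Section~\ref{formula} we prove a formula for the regularity of $J_G$ for all graphs (Theorem~\ref{main formula}). It is a variant of the formula of \cite{A}, in which intervals of the poset are replaced by explicit families of vertex sets. Its advantage is that these families can be compared when vertices are deleted or identified. As a first application we compute the regularity of any graph obtained by substituting a graph for a vertex (Theorem~\ref{module}), which contains \eqref{joinformula} as a special case.

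Section~\ref{reg=4} contains our main result (Theorem~\ref{reg 4}): $\reg (J_G)\leq 4$ if and only if $G$ has no induced subgraph which is a disjoint union of paths with four edges in total, the complement of the domino, or the complement of a sun. We then turn to higher regularities. For all $t\geq 5$ and every prime $p$ we construct a connected graph whose binomial edge ideal has regularity $t+1$ in characteristic $p$, and regularity $t$ otherwise (Theorem~\ref{char}). Binomial edge ideals whose Betti numbers depend on the field were known, see \cite{BMSW}, but we know of no earlier example for the regularity.

In Section~\ref{further} we show that identifying two vertices never increases the regularity. This proves the subadditivity conjecture of LaClair \cite{L2}.

Throughout, $G_U$ is the subgraph induced on $U\subseteq V$, and $G-v=G_{V\setminus\{v\}}$. The path and the complete graph on $k$ vertices are $P_k$ and $K_k$, and $kG$ is the disjoint union of $k$ copies of $G$. We put
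\[
r(G)=\reg (S/J_G),
\]
so that $\reg (J_G)=r(G)+1$ if $G$ has an edge. We use two standard facts freely: $r$ is additive on disjoint unions, and $r(G_U)\leq r(G)$ for all $U\subseteq V$ \cite[Corollary~2.2]{MM}.

\section{Regularity of binomial edge ideals of arbitrary graphs}\label{formula}

A family $\cF$ of subsets of a finite set $X$ is \emph{convex} if $Z\subseteq Z'\subseteq Z''$ and $Z,Z''\in\cF$ imply $Z'\in\cF$. Fix an order on $X$. Let $C(\cF)$ be the cochain complex of $\KK$-vector spaces with a basis element $e_Z$ in degree $|Z|$ for each $Z\in\cF$, and with differential
\[
e_Z\longmapsto\sum_{v\notin Z,\ Z\cup\{v\}\in\cF}(-1)^{|\{z\in Z\,:\,z<v\}|}\,e_{Z\cup\{v\}}.
\]
We write $H^j(\cF)$ for its cohomology, which does not depend on the order, and we set
\[
h(\cF)=\max\{j~:~H^j(\cF)\neq 0\}.
\]
If all cohomology vanishes, then $\cF$ is \emph{acyclic} and $h(\cF)=-\infty$. For a simplicial complex $\Delta$ one has $H^j(\Delta)=\widetilde{H}^{j-1}(\Delta;\KK)$.

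Let $W\subseteq V$ and $Z\subseteq V\setminus W$. We denote by $\sigma_W(Z)$ the partition of $W$ in which two vertices share a block if and only if they lie in the same component of $G_{W\cup Z}$. It can only become coarser as $Z$ grows. Hence, for each partition $\pi$ of $W$, the family
\[
\cF(G,\pi)=\{Z\subseteq V\setminus W~:~\sigma_W(Z)=\pi\}
\]
is convex. Let $|\pi|$ be the number of blocks of $\pi$, and let $b(\pi)$ be the number of blocks with at least two elements.

\begin{Theorem}\label{main formula}
For every graph $G$ and every field $\KK$,
\[
r(G)=\max_{\pi}\,\{\,b(\pi)+h(\cF(G,\pi))\,\},
\]
where $\pi$ runs over all partitions of all subsets of $V$.
\end{Theorem}

For example, let $G=P_n$ with $n\geq 2$, and let $\pi$ have one block, consisting of the two end vertices. The only member of $\cF(G,\pi)$ is the set of inner vertices, so $\pi$ contributes $1+(n-2)=n-1$.

The proof uses the following two results. The first describes the multigraded generic initial ideal of $J_G$.

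\begin{Theorem}\label{gin}
\cite[Theorem~2.1]{CDG}
Let $\KK$ be infinite. After a suitable linear change of coordinates, $J_G$ has an initial ideal generated by the monomials $x_ix_jy_{a_1}\cdots y_{a_k}$, where $i,a_1,\ldots,a_k,j$ is a path in $G$ and $k\geq 0$. Moreover, all initial ideals of $J_G$ are squarefree.
\end{Theorem}

\begin{Theorem}\label{CV}
\cite[Corollary~2.7]{CV}
If $J\subseteq S$ is a graded ideal and $\ini_<J$ is squarefree, then $\reg (S/J)=\reg (S/\ini_<J)$.
\end{Theorem}

In particular, $\reg (\ini_<J_G)=\reg (J_G)$ for every term order $<$. So all results of this paper hold for the initial ideals of $J_G$ as well.

We also need some elementary properties of convex families. Let $\cF'$ be upward closed in $\cF$, and put $\cF''=\cF\setminus\cF'$. Both families are convex, and there is an exact sequence $0\to C(\cF')\to C(\cF)\to C(\cF'')\to 0$. It gives
\begin{equation}\label{ses}
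\begin{aligned}
h(\cF)&\leq\max\{h(\cF'),\,h(\cF'')\},\\
h(\cF')&\leq\max\{h(\cF),\,h(\cF'')+1\},\\
h(\cF'')&\leq\max\{h(\cF),\,h(\cF')-1\}.
\end{aligned}
\end{equation}
For $v\in X$ we define two convex families on $X\setminus\{v\}$ by
\[
\cF-v=\{Z~:~Z\in\cF\},\qquad \cF/v=\{Z~:~Z\cup\{v\}\in\cF\}.
\]
Taking for $\cF'$ the members which contain $v$, we get an exact sequence
\begin{equation}\label{les}
\cdots\to H^j(\cF)\to H^j(\cF-v)\to H^j(\cF/v)\to H^{j+1}(\cF)\to\cdots .
\end{equation}
Its middle map is induced by the \emph{natural map}, which sends $e_Z$ to $e_Z$ if $Z$ belongs to the target family, and to $0$ otherwise. In particular,
\begin{equation}\label{link}
h(\cF/v)\leq\max\{h(\cF-v),\,h(\cF)-1\}.
\end{equation}
We call $v$ a \emph{cone point} of $\cF$ if $\cF-v=\cF/v$. By \eqref{les}, a family with a cone point is acyclic. Thus the power set $2^X$ is acyclic if $X\neq\emptyset$, and $h(2^X)\leq 0$ in any case. It follows that for a simplicial complex $\Delta\subseteq 2^X$ with $X\neq\emptyset$,
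\begin{equation}\label{complement}
H^{j+2}(2^X\setminus\Delta)\cong\widetilde{H}^{j}(\Delta;\KK).
\end{equation}

The degeneration argument in the following proof is of the kind used in \cite{ABZ,A}.

\begin{proof}[Proof of Theorem~\ref{main formula}]
Neither side changes under field extension, so we may assume that $\KK$ is infinite. Let $I$ be the monomial ideal of Theorem~\ref{gin} and let $R=S/I$. By Theorem~\ref{CV},
\[
r(G)=\reg (R)=\max\{i+d~:~H^i_{\mm}(R)_d\neq 0\},
\]
where $\mm$ is the graded maximal ideal of $S$. Let $A$ and $U$ be the sets of indices of the $x$-variables and of the $y$-variables which divide a given monomial. This monomial is nonzero in $R$ if and only if
\begin{equation}\label{nonzero}
\text{each component of $G_{A\cup U}$ contains at most one vertex of $A$.}
\end{equation}
Indeed, a shortest path in $G_{A\cup U}$ between distinct vertices of $A$ has all of its inner vertices in $U$.

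Put $P=\KK[x_1,\ldots,x_n]$ and $\nn=(x_1,\ldots,x_n)\subset P$. The modules $H^i_{\mm}(R)$ are the cohomology of the tensor product of \v{C}ech complexes $\check{C}(x;P)\otimes_P\check{C}(y;R)$. Fix a multidegree $\mathbf{c}\in\ZZ^n$ in the $y$-variables. Then $\check{C}(y;R)_{\mathbf{c}}$ is a complex of $P$-modules. If some $c_v>0$, then inverting $y_v$ induces an isomorphism on each term in this multidegree, because $I$ is squarefree. In that case the complex is exact.

So let $\mathbf{c}\leq 0$, with support $W$. Up to a shift by $|W|$, the complex $\check{C}(y;R)_{\mathbf{c}}$ is a complex $\mathbf{E}$ with
\[
\mathbf{E}^p=\bigoplus_{Z\subseteq V\setminus W,\ |Z|=p}P/I_{W\cup Z},
\]
where $I_U$ is spanned by the monomials of $P$ whose support $A$ violates \eqref{nonzero}. Consider a monomial of $P$ whose support contains some $v\notin W$. Condition \eqref{nonzero} is unaffected by adding $v$ to $U$. Hence the component of $\mathbf{E}$ in the multidegree of this monomial is the complex of a family with cone point $v$, and it is exact. Therefore $\mathbf{E}$ is quasi-isomorphic to $\mathbf{D}=\mathbf{E}/(x_v:v\notin W)\mathbf{E}$. We have
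\[
\mathbf{D}^p=\bigoplus_{|Z|=p}R_{\sigma_W(Z)},\qquad\text{where}\quad
R_\pi=\bigotimes_{B\in\pi}\frac{\KK[x_v:v\in B]}{(x_vx_w:v,w\in B,\ v\neq w)},
\]
and the differential consists of the canonical surjections with the usual signs.

The factor of $R_\pi$ belonging to $B$ is Cohen--Macaulay of dimension one. Its $a$-invariant is $0$ if $|B|\geq 2$, and $-1$ if $|B|=1$. So $R_\pi$ is Cohen--Macaulay of dimension $|\pi|$, and the top degree of $H^{|\pi|}_{\nn}(R_\pi)$ is $b(\pi)-|\pi|$.

The double complex $\check{C}(x;P)\otimes_P\mathbf{D}$ gives a spectral sequence of graded $P$-modules
\[
E_1^{p,q}=H^q_{\nn}(\mathbf{D}^p)\ \Longrightarrow\ H^{|W|+p+q}_{\mm}(R)_{\mathbf{c}}.
\]
Only the sets $Z$ with $|\sigma_W(Z)|=q$ contribute to the row $q$. Two comparable partitions with the same number of blocks are equal. Hence this row is the direct sum of the complexes $C(\cF(G,\pi))\otimes_{\KK}H^q_{\nn}(R_\pi)$ with $|\pi|=q$, and
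\[
E_2^{p,q}=\bigoplus_{|\pi|=q}H^p(\cF(G,\pi))\otimes_{\KK}H^q_{\nn}(R_\pi).
\]
The graded $\KK$-dual of $E_2^{p,q}$ is a direct sum of canonical modules of $q$-dimensional Cohen--Macaulay rings. It has no nonzero submodule of dimension less than $q$. So, by duality, every graded $P$-linear map $E_2^{p,q}\to E_2^{p',q'}$ with $q'<q$ is zero. All later differentials lower $q$, and thus $E_2=E_\infty$.

Consequently, a nonzero group $H^p(\cF(G,\pi))$ contributes to $H^i_{\mm}(R)$ for $i=|W|+p+|\pi|$, and there are no other contributions. The largest degree $d$ of this contribution occurs when $\mathbf{c}$ equals $-1$ on $W$, and it is $d=-|W|+b(\pi)-|\pi|$. Then $i+d=p+b(\pi)$, which proves the formula.
\end{proof}

The next two lemmas will be used in the applications.

\begin{Lemma}\label{union}
Let $W\subseteq V$, and let $\cE$ be a convex family which is a union of families $\cF(G,\tau)$, for some partitions $\tau$ of $W$ with $b(\tau)\geq c$. Then $h(\cE)\leq r(G)-c$.
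\end{Lemma}

\begin{proof}
Among these partitions choose $\tau$ with the fewest blocks. Then $\cF(G,\tau)$ is upward closed in $\cE$, and $h(\cF(G,\tau))\leq r(G)-c$ by Theorem~\ref{main formula}. Now use \eqref{ses} and induction on the number of partitions.
\end{proof}

\begin{Lemma}\label{no singleton}
Suppose that $G$ has an edge. Then there are an induced subgraph $H$ of $G$ and a partition $\pi$ of a nonempty subset of $V(H)$, with no block of size one, such that $r(G)=|\pi|+h(\cF(H,\pi))$.
\end{Lemma}

\begin{proof}
Let $H$ be a minimal induced subgraph with $r(H)=r(G)$, and let $\pi$ attain the maximum of Theorem~\ref{main formula} for $H$. Then $\pi$ is not the empty partition, since $2^{V(H)}$ is acyclic.

Suppose that $\{v\}$ is a block of $\pi$. Remove this block to get $\pi'$, and put $\cE=\cF(H,\pi')/v$ and $s=r(H)-b(\pi)$. We have $\cF(H,\pi')-v=\cF(H-v,\pi')$, $b(\pi')=b(\pi)$ and $r(H-v)<r(H)$. So \eqref{link} and Theorem~\ref{main formula} give $h(\cE)\leq s-1$.

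The family $\cE$ is the disjoint union of $\cF(H,\pi)$ and an upward closed subfamily $\cE'$. The latter is the union of the families $\cF(H,\tau)$, where $\tau$ arises from $\pi$ by merging $\{v\}$ with another block. Since $b(\tau)\geq b(\pi)$, Lemma~\ref{union} gives $h(\cE')\leq s$. By \eqref{ses} we get $h(\cF(H,\pi))\leq s-1$, contrary to the choice of $\pi$.
\end{proof}

We now extend \eqref{joinformula}. A nonempty set $M\subseteq V$ is a \emph{module} of $G$ if each vertex outside $M$ is adjacent either to all vertices of $M$ or to none of them. Equivalently, $G$ arises by substituting $G_M$ for a vertex of another graph.

\begin{Theorem}\label{module}
Let $M$ be a module of $G$, and let $O$ be the set of vertices outside $M$ with no neighbor in $M$. Then
\[
r(G)=\max\Big\{\,r(G_M)+r(G_O),\ \max_{u,v\in M}r\big(G_{(V\setminus M)\cup\{u,v\}}\big)\Big\}.
\]
\end{Theorem}

\begin{proof}
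Every term on the right is the value of $r$ at an induced subgraph, so we need only prove the inequality $\leq$. We may assume that $|M|\geq 3$. Let $N=V\setminus(M\cup O)$, let $\pi$ be a partition of a set $W\subseteq V$, and put $\cF=\cF(G,\pi)$. We bound $b(\pi)+h(\cF)$.

First suppose that $W\cap M=\emptyset$, and fix $u\in M$. The partition $\sigma_W(Z)$ depends only on $Z\setminus M$ and on whether $Z$ meets $M$. So the members of $\cF$ which meet $M\setminus\{u\}$ form an upward closed subfamily with cone point $u$. The remaining members form $\cF(G_{(V\setminus M)\cup\{u\}},\pi)$. The bound follows from \eqref{ses} and Theorem~\ref{main formula}.

Now suppose that $W\cap M\neq\emptyset$. Let $\cF'$ be the upward closed subfamily of those $Z\in\cF$ for which $W\cup Z$ meets $N$. Whenever $W\cup Z$ meets $N$, the set $(W\cup Z)\cap M$ lies in one component of $G_{W\cup Z}$, and every vertex of $M\setminus W$ can be added or removed without changing $\sigma_W(Z)$. So each vertex of $M\setminus W$ is a cone point of $\cF'$. The family $\cF\setminus\cF'$ is empty or equal to $\cF(G_{M\cup O},\pi)$. Hence, if $\cF'$ is acyclic, then $b(\pi)+h(\cF)\leq r(G_M)+r(G_O)$.

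If $\cF'$ is not acyclic, then $M\subseteq W$, and $M$ lies in one block $B$ of $\pi$. Choose distinct $u,v\in M$ which are adjacent if $G_M$ is connected, and nonadjacent otherwise. Let $G'$ and $\pi'$ be obtained from $G$ and $\pi$ by deleting $M\setminus\{u,v\}$. Then $b(\pi')=b(\pi)$, and we claim that $\cF(G',\pi')=\cF$.

If $W\cup Z$ meets $N$, or if $G_M$ is connected, then $M$ lies in one component of $G_{W\cup Z}$. The components of the corresponding subgraph of $G'$ arise by deleting $M\setminus\{u,v\}$ from this component. So $Z$ belongs to both families or to neither. In the remaining case $Z$ belongs to neither family, because $B$ and $\{u,v\}$ are not contained in single components. This proves the claim, and $b(\pi)+h(\cF)\leq r(G')$.
\end{proof}

In a join $G_1*G_2$, the vertex sets of both factors are modules with $O=\emptyset$. Two applications of Theorem~\ref{module} leave $G_1$, $G_2$ and joins of graphs with at most two vertices. The last are complete graphs, with $r=1$, and $P_3$, the $4$-cycle and $K_4$ minus an edge, with $r=2$. This gives \eqref{joinformula}.

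\section{Characterization of binomial edge ideals with regularity $4$}\label{reg=4}

We first define the graphs which occur in the characterization; see Figure~\ref{figure}. Let $D$ be the graph formed by two triangles $\{u,z_1,z_4\}$ and $\{u',z_2,z_3\}$ and the edges $\{z_1,z_3\}$ and $\{z_2,z_4\}$. It is the complement of the \emph{domino}. For $k\geq 3$, let $\Sigma_k$ consist of a clique $\{z_1,\ldots,z_k\}$ and an independent set $\{w_1,\ldots,w_k\}$, where $w_i$ is adjacent to all $z_j$ except $z_i$ and $z_{i+1}$. Indices are read modulo $k$. The graph $\Sigma_k$ is the complement of the \emph{$k$-sun}, and $\Sigma_3$ is known as the \emph{net}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\node[punkt,label=left:$u$] (u) at (0,0) {};
\node[punkt,label=above:$z_1$] (a) at (0.9,0.6) {};
\node[punkt,label=below:$z_4$] (d) at (0.9,-0.6) {};
\node[punkt,label=above:$z_3$] (c) at (2.1,0.6) {};
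\node[punkt,label=below:$z_2$] (b) at (2.1,-0.6) {};
\node[punkt,label=right:$u'$] (v) at (3,0) {};
\draw (u)--(a)--(d)--(u) (v)--(b)--(c)--(v) (a)--(c) (b)--(d);
\begin{scope}[xshift=6.3cm,yshift=-0.3cm]
\foreach \i in {90,210,330}{
\node[punkt] at (\i:0.6) {};\node[punkt] at (\i:1.4) {};
\draw (\i:1.4)--(\i:0.6)--(\i+120:0.6);}
\end{scope}
\begin{scope}[xshift=10.3cm]
\foreach \i in {45,135,225,315}{
\node[punkt] at (\i:0.7) {};\node[punkt] at (\i+45:1.2) {};
\draw (\i:0.7)--(\i+90:0.7)--(\i+45:1.2)--(\i:0.7)--(0,0);}
\end{scope}
\end{tikzpicture}
\caption{The graphs $D$, $\Sigma_3$ and $\Sigma_4$.}\label{figure}
\end{figure}

\begin{Theorem}\label{reg 4}
Let $G$ be a graph with at least one edge, and let $\KK$ be any field. Then $\reg (J_G)\leq 4$ if and only if none of the following graphs is an induced subgraph of $G$:
\begin{enumerate}
\item[{\em(a)}] $P_5$, \ $P_4\sqcup K_2$, \ $2P_3$, \ $P_3\sqcup 2K_2$, \ $4K_2$;
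\item[{\em(b)}] $D$;
\item[{\em(c)}] $\Sigma_k$ for $k\geq 3$.
\end{enumerate}
\end{Theorem}

The proof needs some graph theory. Let $W\subseteq V$ be nonempty. We say that $Z\subseteq V\setminus W$ \emph{connects} $W$ if $W$ lies in one component of $G_{W\cup Z}$. If $G_W$ is disconnected, then the sets which do not connect $W$ form a simplicial complex $\Delta_W$, and
\[
\cF(G,\{W\})=2^{V\setminus W}\setminus\Delta_W.
\]

\begin{Lemma}\label{connector}
Let $Z$ be minimal among the sets which connect $W$, and let $H=G_{W\cup Z}$.
\begin{enumerate}
\item[{\em(a)}] If $|Z|\geq 2$, then $H$ has an induced $P_4$.
\item[{\em(b)}] If $Z$ is not a clique, then $H$ has an induced $P_5$.
\item[{\em(c)}] If $|Z|\geq 3$, then $H$ has an induced $P_5$ or $\Sigma_3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By minimality, $H$ is connected and $H-z$ is disconnected for every $z\in Z$. Let $z,z'\in Z$ be distinct. Choose a neighbor $u$ of $z$ in a component of $H-z$ which does not contain $z'$, and choose $u'$ symmetrically. A shortest path from $z$ to $z'$, extended by $u$ and $u'$, is an induced path. This proves (a) and (b).

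For (c), by (b) we may assume that $Z$ contains a triangle $z_1,z_2,z_3$. Choose a neighbor $u_i$ of $z_i$ in a component of $H-z_i$ which contains neither of the other two. These six vertices induce $\Sigma_3$.
\end{proof}

Recall that a graph is \emph{chordal} if it has no induced cycle of length at least four. If $\Delta$ is the clique complex of a chordal graph, then $\widetilde{H}^j(\Delta;\KK)=0$ for $j\geq 1$, see \cite{F}. In our notation, $h(\Delta)\leq 1$.

\begin{Proposition}\label{chordal}
Suppose that $G$ has no induced $P_5$, $D$ or $\Sigma_k$ with $k\geq 3$. If $G_W$ is disconnected, then $\Delta_W$ is the clique complex of a chordal graph.
\end{Proposition}

\begin{proof}
By Lemma~\ref{connector}~(c), the minimal nonfaces of $\Delta_W$ have at most two elements. So $\Delta_W$ is the clique complex of its $1$-skeleton. Suppose that $z_1,\ldots,z_k$ is an induced cycle of this $1$-skeleton, with $k\geq 4$. Call $i$ and $j$ \emph{far} if $j\not\equiv i-1,i,i+1\pmod k$. Then no single $z_i$ connects $W$, and $\{z_i,z_j\}$ connects $W$ if and only if $i$ and $j$ are far.

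Let $\cC_i$ be the set of components of $G_W$ in which $z_i$ has no neighbor. It is nonempty. If $i$ and $j$ are far, then $\cC_i\cap\cC_j=\emptyset$, and $z_i$ is adjacent to $z_j$ by Lemma~\ref{connector}~(b). We claim that
\begin{equation}\label{complete}
\text{if $i,j$ are far and $C\in\cC_j$, then $z_i$ is adjacent to every vertex of $C$.}
\end{equation}
Indeed, $z_i$ has a neighbor in $C$. If the claim fails, then $C$ has an edge $\{w,w'\}$ such that $z_i$ is adjacent to $w$ but not to $w'$. Let $w''$ be a neighbor of $z_j$ in a component belonging to $\cC_i$. Then $w',w,z_i,z_j,w''$ is an induced $P_5$, a contradiction.

First suppose that $\cC_i\cap\cC_{i+1}\neq\emptyset$ for all $i$. Choose a vertex $w_i$ in a component belonging to $\cC_i\cap\cC_{i+1}$. Since $k\geq 4$, each index $j\neq i,i+1$ is far from $i$ or from $i+1$. So $z_j$ is adjacent to $w_i$ by \eqref{complete}. Thus the component of $w_i$ belongs to $\cC_j$ exactly for $j=i,i+1$. It follows that $w_1,\ldots,w_k$ lie in distinct components, and they form an independent set. If some $z_i$ were not adjacent to $z_{i+1}$, then
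\[
w_{i-1},\ z_{i+1},\ w_{i+2},\ z_i,\ w_{i+1}
\]
would be an induced $P_5$. Hence the $z_i$ form a clique, and $G$ has an induced $\Sigma_k$, a contradiction.

So we may assume that $\cC_1\cap\cC_2=\emptyset$. Then each component of $G_W$ contains a neighbor of $z_1$ or of $z_2$, and yet $\{z_1,z_2\}$ does not connect $W$. Therefore $z_1$ and $z_2$ are not adjacent, and every component belongs to $\cC_1\cup\cC_2$. If $k\geq 5$, then $4$ is far from both $1$ and $2$, which forces $\cC_4=\emptyset$. Hence $k=4$, and $\cC_3\subseteq\cC_2$, $\cC_4\subseteq\cC_1$. In particular $\cC_3\cap\cC_4=\emptyset$, so $z_3$ and $z_4$ are not adjacent either.

Choose $u$ in a component from $\cC_3$ and $u'$ in a component from $\cC_4$. By \eqref{complete}, the neighbors of $u$ among the $z_i$ are $z_1,z_4$, and those of $u'$ are $z_2,z_3$. So $u,z_1,z_3,u',z_2,z_4$ is a $6$-cycle whose only possible chords are $\{z_1,z_4\}$ and $\{z_2,z_3\}$. If the first chord is missing, then $z_4,u,z_1,z_3,u'$ is an induced $P_5$. If the second is missing, then $z_2,u',z_3,z_1,u$ is one. If both are present, then the six vertices induce $D$. Each case is a contradiction.
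\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg 4}]
We first check that each listed graph has $r\geq 4$. For the graphs in (a), the binomial edge ideal is a complete intersection of four quadrics, so $r=4$. In $D$ take $W=\{u,u'\}$, and in $\Sigma_k$ take $W=\{w_1,\ldots,w_k\}$. In both cases the facets of $\Delta_W$ are the pairs $\{z_i,z_{i+1}\}$, so $\Delta_W$ is a circle. By \eqref{complement} the family of sets connecting $W$ has $h=3$, and Theorem~\ref{main formula} gives $r\geq 4$. This proves that the condition is necessary.

Conversely, let $G$ contain none of the listed graphs as an induced subgraph. By Lemma~\ref{no singleton}, applied together with the same hypothesis on induced subgraphs of $G$, it suffices to show that
\[
h(\cF)\leq 3-|\pi|,\qquad\text{where }\cF=\cF(G,\pi),
\]
for each partition $\pi$ of a nonempty set $W$ with no block of size one. Put $X=V\setminus W$. We may assume that $\cF\neq\emptyset$. For $Z\in\cF$, the blocks of $\pi$ lie in distinct components of $G_{W\cup Z}$. Each of these components has an edge. The component containing a block $B$ has an induced $P_3$ if $G_B$ is disconnected. Since $G$ has no induced $4K_2$, we get $|\pi|\leq 3$.

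\medskip\noindent
\emph{Case $|\pi|=1$.} If $G_W$ is connected, then $\cF=2^X$ and $h(\cF)\leq 0$. Otherwise $h(\Delta_W)\leq 1$ by Proposition~\ref{chordal}, and \eqref{ses} gives $h(\cF)\leq 2$.

\medskip\noindent
\emph{Case $|\pi|=3$.} All three blocks induce connected graphs, because $G$ has no induced $P_3\sqcup 2K_2$. So $\cF$ is the simplicial complex of the sets $Z$ for which no two blocks are joined by a path in $G_{W\cup Z}$. A minimal nonface is an induced path $z_1,\ldots,z_\ell$, where $z_1$ has a neighbor in a block $B_1$ and $z_\ell$ has a neighbor in another block $B_2$.

Suppose that $\ell\geq 2$. By minimality, there are no edges between this path and $W$ other than those from $z_1$ to $B_1$ and from $z_\ell$ to $B_2$. So the path extends to an induced path with $\ell+2\geq 4$ vertices. Together with an edge of the third block, this gives an induced $P_4\sqcup K_2$, a contradiction. Hence all minimal nonfaces have one element. So $\cF$ is a power set and $h(\cF)\leq 0$.

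\medskip\noindent
\emph{Case $|\pi|=2$.} Let $\pi=\{B_1,B_2\}$. Since $G$ has no induced $2P_3$, we may assume that $G_{B_2}$ is connected. If $G_{B_1}$ is connected too, then $\cF=\Delta_W$, and $h(\cF)\leq 1$ by Proposition~\ref{chordal}. So let $G_{B_1}$ be disconnected.

Let $N$ be the set of vertices of $X$ with a neighbor in $B_2$. Let $A$ be the set of vertices of $X\setminus N$ with a neighbor in every component of $G_{B_1}$. Let $\Gamma$ be the bipartite graph on $X$ whose edges are the pairs $\{a,p\}$, with $a\in A$ and $p\in N$, which connect $W$. Note that if $p\in N$ has a neighbor in $B_1$, then $p$ is adjacent in $\Gamma$ to all of $A$. Let $\Lambda$ be the simplicial complex of independent sets of $\Gamma$. We claim that
\begin{equation}\label{two blocks}
\cF=\{Z\in\Lambda~:~Z\cap A\neq\emptyset\}=\Lambda\setminus 2^{X\setminus A}.
\end{equation}

Let $Z\in\cF$. Clearly $Z\in\Lambda$. The component of $G_{W\cup Z}$ containing $B_1$ has no induced $P_4$, since $B_2$ contains an edge and $G$ has no induced $P_4\sqcup K_2$. By Lemma~\ref{connector}~(a), a single vertex of $Z$ in this component connects $B_1$. This vertex belongs to $A$.

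Conversely, let $Z$ contain a vertex $a\in A$, and suppose that $Z\notin\cF$. Then $Z$ connects $W$. By Lemma~\ref{connector}~(c), some $Z'\subseteq Z$ with $|Z'|\leq 2$ connects $W$, and $Z'$ must contain a vertex $p\in N$. If $p$ has a neighbor in $B_1$, then $\{a,p\}$ is an edge of $\Gamma$. If not, then $Z'=\{p,q\}$, where $q$ has a neighbor in every component of $G_{B_1}$. Now either $q\in N$ and $\{a,q\}$ is an edge of $\Gamma$, or $q\in A$ and $\{q,p\}$ is an edge of $\Gamma$. So $Z\notin\Lambda$, which proves \eqref{two blocks}.

Next, suppose that edges $\{a,p\}$ and $\{a',p'\}$ induce $2K_2$ in $\Gamma$, where $a,a'\in A$. Then neither $p$ nor $p'$ has a neighbor in $B_1$, so $\{p,p'\}$ does not connect $W$. The pairs $\{a,a'\}$, $\{a',p\}$ and $\{a,p'\}$ do not connect $W$ either. Hence $a,a',p,p'$ is an induced $4$-cycle in the $1$-skeleton of $\Delta_W$, contrary to Proposition~\ref{chordal}.

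So the complement of $\Gamma$ has no induced $4$-cycle. It has no longer induced cycle, because the complement of such a cycle is not bipartite. Therefore $\Lambda$ is the clique complex of a chordal graph. By \eqref{two blocks} and \eqref{ses},
\[
h(\cF)\leq\max\{h(\Lambda),\,h(2^{X\setminus A})+1\}\leq 1.\qedhere
\]
\end{proof}

\begin{Corollary}\label{exactly 4}
Let $G$ be a graph with at least one edge, and let $<$ be a term order. Over every field, the following are equivalent:
\begin{enumerate}
\item[{\em(a)}] $\reg (J_G)=4$;
\item[{\em(b)}] $\reg (\ini_<J_G)=4$;
\item[{\em(c)}] $G$ has an induced $P_4$, $P_3\sqcup K_2$ or $3K_2$, and none of the graphs of Theorem~\ref{reg 4} is an induced subgraph of $G$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Conditions (a) and (b) are equivalent by Theorems~\ref{gin} and~\ref{CV}. It remains to see that $r(G)\leq 2$ if and only if $G$ has no induced $P_4$, $P_3\sqcup K_2$ or $3K_2$. This is a restatement of the characterization in \cite{SK2}. Indeed, these three graphs have $r=3$. Suppose that $G$ contains none of them, and delete its isolated vertices. If $G$ is disconnected, then it is a disjoint union of two complete graphs, and $r(G)=2$. If $G$ is connected, then it is a join, as is every connected graph with an edge and no induced $P_4$ \cite{Se}. Then $G$ is complete, or $r(G)\leq 2$ by \eqref{joinformula} and induction.
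\end{proof}

No graph in Theorem~\ref{reg 4} is an induced subgraph of another, so the list cannot be shortened. Indeed, the graphs in (a) are triangle-free, have exactly four edges, and have no isolated vertices. Any five vertices of $D$ contain a triangle. The graphs in (a) and (b) have an induced $2K_2$, and the graphs $\Sigma_k$ do not. Finally, the $z_i$ are the only vertices of $\Sigma_k$ whose neighborhoods are not cliques. So an induced copy of $\Sigma_\ell$ in $\Sigma_k$ has its $z$'s among the $z$'s, and hence its $w$'s among the $w$'s. The nonedges between these two sets form a single cycle, which forces $\ell=k$.

\medskip
We now turn to higher regularities. A \emph{split graph} is a graph whose vertex set is the disjoint union of a clique $Q$ and an independent set $L$. For $\emptyset\neq W\subseteq L$ and $Y\subseteq Q$, consider the simplicial complex
\[
\Delta(W,Y)=\{Z\subseteq Y~:~\text{some vertex of $W$ has no neighbor in $Z$}\}.
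\]

\begin{Proposition}\label{split}
Let $G$ be a split graph with at least one edge, and let $i\geq 0$. Then $\reg (J_G)\geq i+4$ if and only if $\widetilde{H}^j(\Delta(W,Y);\KK)\neq 0$ for some $W$, $Y$ and some $j\geq i$.
\end{Proposition}

\begin{proof}
Suppose that $\widetilde{H}^j(\Delta(W,Y);\KK)\neq 0$ with $j\geq 0$. Then $\Delta(W,Y)$ has more than one facet, so $|W|\geq 2$ and $Y\neq\emptyset$. We have $\cF(G_{W\cup Y},\{W\})=2^Y\setminus\Delta(W,Y)$. By \eqref{complement} and Theorem~\ref{main formula}, $r(G)\geq j+3$.

Conversely, suppose that $r(G)\geq i+3$. Take $H$ and $\pi$ as in Lemma~\ref{no singleton}; we may assume that $H=G$. A split graph has no induced $2K_2$, so $\pi$ has a single block $B$, and $\cF=\cF(G,\pi)$ satisfies $h(\cF)\geq i+2$. Let $W$ be the set of vertices of $B\cap L$ with no neighbor in $B\cap Q$. A set $Z$ connects $B$ if and only if every vertex of $W$ has a neighbor in $Z$. A vertex of $L\setminus B$ would be a cone point of $\cF$, so $L\subseteq B$. Put $Y=Q\setminus B$. Since $h(\cF)\geq 2$, both $W$ and $Y$ are nonempty. Thus $\cF=2^Y\setminus\Delta(W,Y)$, and \eqref{complement} completes the proof.
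\end{proof}

\begin{Theorem}\label{char}
Let $t\geq 5$ and $m\geq 2$ be integers. There is a connected split graph $G$ such that
\[
\reg (J_G)=\begin{cases}t+1&\text{if $\chara\KK$ is a prime dividing $m$,}\\ t&\text{otherwise.}\end{cases}
\]
Hence the class of graphs with $\reg (J_G)=t$ is independent of $\KK$ for $t=2,3,4$, and for no larger $t$.
\end{Theorem}

\begin{proof}
Put $d=t-3\geq 2$. Let $\Delta$ be a triangulation of the Moore space obtained by attaching a $d$-cell to the $(d-1)$-sphere along a map of degree $m$. Then $\dim\Delta=d$, and $\widetilde{H}_d(\Delta;\KK)\neq 0$ if and only if $m=0$ in $\KK$.

Let $Q$ be the vertex set of $\Delta$. Define $G$ by making $Q$ a clique and adding, for each nonempty face $F$ of $\Delta$, a vertex $w_F$ whose set of neighbors is $Q\setminus F$. This is a connected split graph. Every $\Delta(W,Y)$ is a subcomplex of $\Delta$. Moreover, both $\Delta$ and the boundary of any $d$-dimensional face occur as complexes $\Delta(W,Q)$. By Proposition~\ref{split},
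\[
d+3\leq\reg (J_G)\leq d+4,
\]
and the upper bound is attained if and only if some $\Delta(W,Y)$ has nonzero $d$-th homology over $\KK$. Since $\dim\Delta=d$, the $d$-th homology of a subcomplex embeds into that of $\Delta$. So this happens exactly when $\widetilde{H}_d(\Delta;\KK)\neq 0$. The statement for $t\leq 4$ follows from \cite{SK1,SK2} and Corollary~\ref{exactly 4}.
\end{proof}

For a small example, let $\Delta$ be the triangulation of the real projective plane with $6$ vertices, and add the vertex $w_F$ only for its $10$ triangles $F$. Any nine of these triangles form a M\"obius band, which has nonzero first homology. The same proof shows that the resulting graph on $16$ vertices has $\reg (J_G)=6$ in characteristic $2$, and $\reg (J_G)=5$ in every other characteristic.

\section{Further remarks on related problems}\label{further}

Kalai and Meshulam \cite{KM} proved that $\reg (S/(I+J))\leq\reg (S/I)+\reg (S/J)$ for squarefree monomial ideals $I$ and $J$. LaClair proposed the following analogue.

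\begin{Conjecture}\label{LaClair}
\cite[Conjecture~1.2]{L2}
If $H_1$ and $H_2$ are subgraphs of $G$ with $E(G)=E(H_1)\cup E(H_2)$, then $r(G)\leq r(H_1)+r(H_2)$.
\end{Conjecture}

In \cite{L2} it is proved when $G$ is closed, a block graph, or bipartite with $S/J_G$ Cohen--Macaulay, and also when $H_1$ and $H_2$ are glued along a clique. We deduce the full conjecture from a stronger statement. A similar comparison for monomial edge ideals was studied in \cite{HMR}.

\begin{Theorem}\label{identify}
Let $u$ and $v$ be distinct vertices of $G$. Let $G'$ be obtained from $G$ by replacing $u$ and $v$ with one new vertex $w$, which is adjacent to all other vertices adjacent to $u$ or $v$. Then $r(G')\leq r(G)$.
\end{Theorem}

\begin{proof}
Let $\pi$ be a partition of a set $W\subseteq V(G')$, and put $s=r(G)-b(\pi)$. By Theorem~\ref{main formula}, we must show that $h(\cF(G',\pi))\leq s$. Put
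\[
\widetilde{W}=(W\setminus\{w\})\cup\{u,v\},\qquad X=V\setminus\widetilde{W}.
\]
For $Z\subseteq X$, let $\tau(Z)$ be the partition $\sigma_{\widetilde{W}}(Z)$ formed in $G$. The components of $G'_{W\cup Z\cup\{w\}}$ are obtained from those of $G_{\widetilde{W}\cup Z}$ by merging the components of $u$ and $v$ and identifying $u$ with $v$.

First suppose that $w$ lies in a block $B$ of $\pi$. Then $\cF(G',\pi)$ is the union of the families $\cF(G,\tau)$ for those partitions $\tau$ of $\widetilde{W}$ which turn into $\pi$ under this operation. Such a $\tau$ contains all blocks of $\pi$ other than $B$. If $|B|\geq 2$, then the block of $u$ or of $v$ in $\tau$ has at least two elements. So $b(\tau)\geq b(\pi)$, and Lemma~\ref{union} gives the bound.

Now suppose that $w\notin W$. For $Z\subseteq X$, let $\rho_0(Z),\ldots,\rho_3(Z)$ be the partitions of $W$ given by the components of
\[
G_{W\cup Z},\qquad G_{W\cup Z\cup\{u\}},\qquad G_{W\cup Z\cup\{u,v\}},\qquad G'_{W\cup Z\cup\{w\}},
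\]
respectively. The partition $\rho_i(Z)$ can only become coarser when $i$ or $Z$ grows. Hence the families $\cE_i=\{Z\subseteq X:\rho_i(Z)=\pi\}$ are convex, and the natural maps
\[
C(\cE_0)\xrightarrow{\ f_1\ }C(\cE_1)\xrightarrow{\ f_2\ }C(\cE_2)\xrightarrow{\ f_3\ }C(\cE_3)
\]
are maps of complexes whose composite is the natural map $C(\cE_0)\to C(\cE_3)$.

Call a map of complexes \emph{good} if the induced map on $H^j$ is surjective for $j\geq s$ and injective for $j>s$. A composite of good maps is good. By \eqref{les}, a convex family $\cF$ satisfies $h(\cF)\leq s$ if and only if the natural map $C(\cF-z)\to C(\cF/z)$ is good, where $z$ is any given element of the ground set. We have $\cE_0=\cF(G',\pi)-w$ and $\cE_3=\cF(G',\pi)/w$. So it suffices to show that $f_1$, $f_2$ and $f_3$ are good.

The map $f_1$ is the natural map for $\cF=\cF(G-v,\pi)$ and $z=u$. It is good because $h(\cF)\leq r(G-v)-b(\pi)\leq s$.

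The map $f_2$ is the natural map for $\cF=\cF(G,\pi)/u$ and $z=v$. It is good because, by \eqref{link},
\[
h(\cF)\leq\max\{h(\cF(G-u,\pi)),\,h(\cF(G,\pi))-1\}\leq s.
\]

Finally, $\cE_2\setminus\cE_3$ is upward closed in $\cE_2$, and $\cE_2\cap\cE_3$ is upward closed in $\cE_3$. So $f_3$ factors as
\[
C(\cE_2)\twoheadrightarrow C(\cE_2\cap\cE_3)\hookrightarrow C(\cE_3),
\]
where the first map has kernel $C(\cE_2\setminus\cE_3)$ and the second has cokernel $C(\cE_3\setminus\cE_2)$. Membership of $Z$ in $\cE_2$ or $\cE_3$ depends only on $\tau(Z)$, so Lemma~\ref{union} applies to both differences.

If $Z\in\cE_2\setminus\cE_3$, then $\tau(Z)$ restricts to $\pi$ on $W$, so $b(\tau(Z))\geq b(\pi)$. Hence $h(\cE_2\setminus\cE_3)\leq s$, and the first map is good.

If $Z\in\cE_3\setminus\cE_2$, then $\tau(Z)$ arises from $\pi$ by replacing one block $B=B_1\sqcup B_2$ with the two blocks $B_1\cup\{u\}$ and $B_2\cup\{v\}$, where $B_1$ and $B_2$ are both nonempty. So $b(\tau(Z))=b(\pi)+1$. Hence $h(\cE_3\setminus\cE_2)\leq s-1$, and the second map is good. Therefore $f_3$ is good.
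\end{proof}

\begin{Corollary}\label{subadditive}
Conjecture~\ref{LaClair} holds for all graphs over every field. More generally, if $E(G)=E(H_1)\cup\cdots\cup E(H_k)$ for subgraphs $H_i$ of $G$, then $r(G)\leq r(H_1)+\cdots+r(H_k)$.
\end{Corollary}

\begin{proof}
Up to isolated vertices, $G$ is obtained from the disjoint union $H_1\sqcup\cdots\sqcup H_k$ by successively identifying copies of the same vertex. Apply Theorem~\ref{identify} at each step.
\end{proof}

Taking all $H_i$ complete recovers the bound for $r(G)$ by the number of maximal cliques, proved in \cite{RSK}. Allowing stars as well recovers \cite[Theorem~1.4]{L2}. In general, suppose that the edges of $G$ are covered by $p_1$ complete graphs, by $p_2$ graphs with no induced $P_4$, $P_3\sqcup K_2$ or $3K_2$, and by $p_3$ graphs satisfying the condition of Theorem~\ref{reg 4}. Then, over every field,
\[
\reg (J_G)\leq p_1+2p_2+3p_3+1.
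\]

\end{document}
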